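\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{\Large Uniform Global Asymptotic Stability of Non-autonomous Systems with a Finite-dimensional Lie Algebra, and Applications to Cascades and Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parskip=4pt

\begin{abstract}
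The stability of a nonlinear cascade follows from that of its parts only if its solutions are known to be uniformly bounded. For linear time-varying systems, a solvable Lie algebra provides both the cascaded structure and the boundedness. Whether Lie-algebraic conditions do the same for nonlinear systems is an open problem posed by Liberzon. We prove that if the vector fields of a time-varying system stay bounded in a finite-dimensional Lie algebra, which contains one globally asymptotically stable field with Hurwitz Jacobian, then forward completeness and uniform exponential stability of the linearization imply uniform global asymptotic stability (UGAS). For cascades whose driven subsystem is of this kind, the boundedness hypothesis reduces to the absence of finite escape, in both the global and the semiglobal practical settings. We then answer Liberzon's question for smooth vector fields. Arbitrary switching among globally asymptotically stable fields with Hurwitz Jacobians is UGAS if their Lie algebra is nilpotent, of any step, or solvable and finite-dimensional. Explicit examples show that neither the Hurwitz condition nor finite dimension can be dropped.
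\end{abstract}

\section{Introduction}

The appeal of cascades is that the stability of the whole can be read from the stability of the parts. For nonlinear systems there is a proviso: a cascade of uniformly globally asymptotically stable (UGAS) systems is UGAS exactly when its solutions are uniformly bounded \cite{SS,Son,PL}. Chaillet and Lor\'{\i}a \cite{CL} extended this principle to uniform semiglobal practical asymptotic stability (USPAS). Their theorem also assumes boundedness, and they name two further goals: conditions that ensure it, and global conclusions. Both meet real obstacles. A transient of the driving subsystem can send the driven one to infinity \cite{SK}. For manipulators under PID control, treated semiglobally in \cite{CL}, global regulation can fail for all scalar gains \cite{ZZG}. The usual remedies, growth restrictions and input-to-state stability, are quantitative and are normally checked with a Lyapunov function.

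Linear systems admit a structural remedy. If a compact set of Hurwitz matrices generates a solvable Lie algebra, Lie's theorem puts all of them in cascaded form at once, and $\dot x=A(t)x$ is exponentially stable however $A(t)$ moves in the set \cite{Gur,LHM}. Agrachev and Liberzon \cite{AL} extended this to algebras with a compact Levi factor, and showed that no weaker property of the algebra suffices. Liberzon \cite{Lib} asked for the nonlinear counterpart: which properties of the Lie algebra generated by globally asymptotically stable (GAS) vector fields guarantee UGAS under arbitrary switching? In particular, when does nilpotency or solvability do so? Both halves of the linear argument break down. Triangularization theorems for vector fields such as \cite{Kaw} are local and need a rank condition that fails at a common equilibrium. Moreover, switching among GAS cascades can destroy boundedness \cite{AnL}.

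The answer is known to be positive for commuting fields \cite{MA}. Margaliot and Liberzon \cite{ML} proved it under bracket conditions that cover two fields generating a nilpotent algebra of step two. For two fields and step three, Sharon and Margaliot \cite{SM} showed that four switches among convex combinations of the fields suffice to reach any reachable point, and deduced a stability criterion. Zagabe and Mauroy \cite{ZM} obtained stability on invariant polydiscs from solvability and further inequalities on the Taylor coefficients. To our knowledge, the general nilpotent and solvable cases have remained open.

We show that for time-varying systems with a finite-dimensional Lie algebra containing one GAS field with Hurwitz Jacobian, \emph{Lyapunov's first method is global}. If the linearization is uniformly exponentially stable, the only possible obstruction to UGAS is finite escape. No Lyapunov function, growth condition, backward completeness or triangular coordinates are assumed. This gives a cascade theorem without a boundedness hypothesis, and carries the linear Lie-algebraic criteria over to nonlinear systems. We also determine the limits of these criteria. Without Hurwitz Jacobians, nilpotency suffices up to step two and fails at step three. Without finite dimension, solvability fails even for exponentially stable planar fields.

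Section \ref{sec:def} contains the definitions and two auxiliary propositions. Section \ref{sec:main} states the main theorem and its consequence for cascades, and Section \ref{sec:sw} treats switched systems. All proofs are in Section \ref{sec:proofs}, and Section \ref{sec:concl} closes the paper.

\section{Definitions and preliminary results}\label{sec:def}

\noindent{\bf Notation.} The classes $\mathcal K_\infty$ and $\mathcal{KL}$ are the usual ones, $|\cdot|$ is the Euclidean norm, and $\B_\Delta=\{x:|x|\le\Delta\}$. The spectral radius is denoted by $\rho$. Smooth means $C^\infty$. Vector fields act on functions as derivations, $\ad_YZ=[Y,Z]=DZ\,Y-DY\,Z$, the flow of $Y$ is $e^{tY}$, and $\phi^*Y=(D\phi)^{-1}\,Y\circ\phi$. A field $Y$ is \emph{GAS} if the origin is globally asymptotically stable for $\dot x=Y(x)$. It is \emph{Hurwitz} if $Y(0)=0$ and all eigenvalues of $DY(0)$ have negative real part. A Lie algebra is nilpotent of step at most $s$ if all brackets of $s+1$ elements vanish.

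\subsection{Stability of families of systems}

Let $\fg$ be a finite-dimensional Lie algebra of smooth vector fields on $\R^n$, with any norm $\|\cdot\|$. A \emph{signal} is a measurable, locally bounded map $t\mapsto f_t$ from $\R_{\ge0}$ to $\fg$. It defines the system
\begin{equation}\label{sys}
\dot x=f_t(x),
\end{equation}
whose flow from time $s$ to time $t$ is written $\phi_f(t,s)$. The signal is \emph{forward complete} if $\phi_f(t,s)$ is defined on all of $\R^n$ whenever $t\ge s\ge0$. A family $\F$ of signals is \emph{bounded} if $\sup_{f\in\F}\sup_t\|f_t\|<\infty$. It may consist of a single signal.

\begin{defin}[UGAS, UES]
A family of systems is \emph{UGAS} if there is $\beta\in\mathcal{KL}$ such that all solutions of all its members satisfy $|x(t)|\le\beta(|x(t_0)|,t-t_0)$ for $t\ge t_0\ge0$. It is \emph{uniformly exponentially stable} (UES), with constants $k,\lambda>0$, if one can take $\beta(s,t)=kse^{-\lambda t}$.
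\end{defin}

\begin{defin}[USPAS, \cite{CL}]
A system $\dot x=f(t,x,\theta)$ is \emph{USPAS on} a parameter set $\Theta$ if for all $\Delta>\delta>0$ there are $\theta\in\Theta$ and $\beta\in\mathcal{KL}$ such that
\begin{equation}\label{uspas}
|x(t_0)|\le\Delta\quad\Rightarrow\quad |x(t)|\le\delta+\beta(|x(t_0)|,t-t_0),\qquad\forall t\ge t_0\ge0 .
\end{equation}
\end{defin}

\subsection{Finite-dimensional Lie algebras of vector fields}

In a finite-dimensional algebra, forward completeness is automatically uniform.

\begin{propos}[Uniform completeness]\label{prop:fc}
Let $\F$ be a bounded family of forward complete signals. For all $T,\Delta>0$ there is $R$ such that $\phi_f(t,t_0)(\B_\Delta)\subset\B_R$ for all $f\in\F$, $t_0\ge0$ and $t\in[t_0,t_0+T]$.
\end{propos}

The second proposition exhibits a hidden cascade. Given weights $w_1,\dots,w_n>0$, assign to the monomial $x^m$ the weight $m\cdot w$, and to the field $x^m\partial_j$ the weight $m\cdot w-w_j$. Weights add under brackets, and only finitely many monomials lie below any given weight. Group the coordinates of equal weight into blocks $z_1,z_2,\dots$, by increasing weight. A field of weight zero then has the form
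\begin{equation}\label{tri}
\dot z_i=A_iz_i+P_i(z_1,\dots,z_{i-1}),
\end{equation}
where the polynomials $P_i$ have no constant or linear terms. Such a field is complete, and it is GAS if it is Hurwitz.

Let $\fh=\{Y\in\fg:Y(0)=0\}$, let $\fa$ be the solvable radical of $\fh$, and let $\fr=[\fh,\fa]$. We use the classical fact that $\fr$ is a nilpotent ideal of $\fh$ which acts as zero on every irreducible finite-dimensional $\fh$-module \cite[Ch.~I, \S5.3]{Bou}.

\begin{propos}[Global polynomial coordinates]\label{prop:nf}
Suppose that $\fg$ contains a GAS Hurwitz field. Then there are weights and a diffeomorphism $\Phi$ from $\R^n$ onto an open set $\Omega\subset\R^n$, with $\Phi(0)=0$, such that in the new coordinates:
\begin{itemize}
\item[(i)] all elements of $\fg$ are polynomial, and $\fg=\bigoplus_\nu\fg_\nu$, where $\fg_\nu$ consists of the elements of weight $\nu$;
\item[(ii)] $\fh=\fg_0+\fr$;
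\item[(iii)] if $\fg$ is nilpotent, then $\fg=\fg_0$.
\end{itemize}
\end{propos}

Both propositions are proved in Section \ref{sec:props}.

\section{Global stability and cascades}\label{sec:main}

Consider a family $\F$ of systems \eqref{sys}. The origin need not be an equilibrium.

\begin{thm}\label{thm:main}
Let Assumptions \ref{A1}--\ref{A3} below hold. Then there are $\varepsilon>0$ and $\alpha\in\mathcal K_\infty$ with the following property. If $f\in\F$, $t_0\ge0$ and $d:=\sup_{t\ge t_0}|f_t(0)|\le\varepsilon$, then every solution of \eqref{sys} satisfies
\begin{equation}\label{est}
|x(t)|\le\alpha(|x(t_0)|)\,e^{-\lambda(t-t_0)/2}+\frac{2k}{\lambda}\,d,\qquad\forall t\ge t_0 .
\end{equation}
In particular, if $f_t(0)\equiv0$ for all $f\in\F$, the family is UGAS.
\end{thm}

\begin{ass}[Lie algebra]\label{A1}
The algebra $\fg$ is finite-dimensional and contains a GAS Hurwitz field.
\end{ass}

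\begin{ass}[No finite escape]\label{A2}
The family $\F$ is bounded and each of its signals is forward complete.
\end{ass}

\begin{ass}[Linearization]\label{A3}
The family of linear systems $\dot z=Df_t(0)z$, $f\in\F$, is UES with constants $k,\lambda$.
\end{ass}

The field in Assumption \ref{A1} need not be a value of any signal, and $\fg$ need not be solvable. The threshold $\varepsilon$ does not depend on the initial state. Assumption \ref{A1} holds, for instance, for the affine fields, for the polynomial fields whose terms have nonpositive weight, and for the span of $\partial_x$, $x\partial_x$ and $x^2\partial_x$.

The proof factors each flow map as $p\circ\kappa$. The first factor is a polynomial map of bounded degree, so its behavior near the origin controls it everywhere. The second ranges over a relatively compact set of transformations, and forward completeness keeps their singularities out of the state space.

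We now turn to cascades
\begin{subequations}\label{casc}
\begin{align}
\dot x_1&=f_1(t,x_1)+g(t,x_1,x_2,\theta)\,x_2,\label{casc:a}\\
\dot x_2&=f_2(t,x_2,\theta),\label{casc:b}
\end{align}
\end{subequations}
with $x_i\in\R^{n_i}$, $\theta\in\Theta$, and right-hand sides that are piecewise continuous in $t$ and locally Lipschitz in the state. No algebraic structure is imposed on \eqref{casc:b} or on the dependence of $g$ on $x_2$.

\begin{thm}\label{thm:casc}
Let Assumptions \ref{A4} and \ref{A5} below hold. If \eqref{casc:b} is USPAS on $\Theta$, so is the cascade \eqref{casc}. If \eqref{casc:b} is UGAS for some $\theta$, so is the cascade for that $\theta$.
\end{thm}

\begin{ass}[Driven subsystem]\label{A4}
For all $(t,x_2,\theta)$, the fields $f_1(t,\cdot)$ and $g(t,\cdot,x_2,\theta)x_2$ on $\R^{n_1}$ belong to a fixed algebra satisfying Assumption \ref{A1}. Their norms are at most $M$ and $G(|x_2|)|x_2|$ respectively, where $M$ is a constant and $G$ is nondecreasing. Moreover $f_1(t,0)\equiv0$, and the linearization of $\dot x_1=f_1(t,x_1)$ at the origin is UES.
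\end{ass}

\begin{ass}[No finite escape]\label{A5}
Along every bounded solution of \eqref{casc:b}, equation \eqref{casc:a} is forward complete.
\end{ass}

\begin{rmk}
Assumption \ref{A5} replaces the uniform boundedness required in \cite{CL,PL}, and it is necessary for UGAS. The transients of $x_2$ may grow without limit as $\theta$ is tuned. Thus, under Assumption \ref{A4}, peaking can defeat a cascade only through finite escape, as it does in $\dot x_1=-x_1+x_1^2x_2$. Outside this class the statement is false. The cascade $\dot x_1=-\tanh x_1+x_1x_2$, $\dot x_2=-x_2^3$ is forward complete and has unbounded solutions (cf.\ \cite{PL}).
\end{rmk}

\section{Application to switched systems}\label{sec:sw}

Let $Y_1,\dots,Y_m$ be smooth GAS fields on $\R^n$. In this section $\fg$ is the Lie algebra that they generate, which may be infinite-dimensional. The \emph{switched system} is the family
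\begin{equation}\label{sw}
\dot x=Y_{\sigma(t)}(x),
\end{equation}
where $\sigma$ ranges over all piecewise constant maps with finitely many jumps in bounded intervals. The next two theorems answer the question of \cite{Lib} on nilpotency and solvability.

\begin{thm}\label{thm:sw}
The switched system \eqref{sw} is UGAS in each of the following cases.
\begin{itemize}
\item[(a)] $\fg$ is finite-dimensional and the switched system $\dot z=DY_{\sigma(t)}(0)z$ is UES.
\item[(b)] All the $Y_i$ are Hurwitz, and $\fg$ is finite-dimensional and solvable or, more generally, finite-dimensional with a compact Levi factor.
\item[(c)] At least one $Y_i$ is Hurwitz, and $\fg$ is nilpotent, of any step.
\item[(d)] $\fg$ is nilpotent of step at most two.
\end{itemize}
\end{thm}

Case (b) is the exact nonlinear counterpart of the theorem of \cite{AL}. Case (d) is elementary, and for $m=2$ it goes back to \cite{ML}. We include it because it is the sharp limit of what the step of nilpotency gives without a Hurwitz condition.

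\begin{thm}\label{thm:cex}
There are pairs of complete GAS fields with the following properties.
\begin{itemize}
\item[(a)] $n=2$, the fields are real-analytic, $\fg$ is nilpotent of step three, and a periodic switching signal produces unbounded solutions from arbitrarily small initial states.
\item[(b)] $n=4$, the fields are real-analytic, $\fg$ is nilpotent, every convex combination of the two fields is GAS, and the same instability occurs.
\item[(c)] $n=2$, the fields are smooth, Hurwitz and globally exponentially stable, $[\fg,\fg]$ is abelian, and the switched system has a nonzero periodic solution.
\end{itemize}
\end{thm}

The pair in (a) is
\[
Y_\pm(x)=\begin{pmatrix}0\\ \pm x_1\end{pmatrix}+\frac{x_1^2-x_2^2\mp4|x|^2x_1x_2}{2(1+|x|^4)}\begin{pmatrix}x_1\\x_2\end{pmatrix}.
\]
Part (b) shows that stability of the convex combinations cannot replace the Hurwitz condition in Theorem \ref{thm:sw}(c). In part (c) the algebra is solvable, so finite dimension cannot be dropped from Theorem \ref{thm:sw}(b), nor from Theorem \ref{thm:main}.

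\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We use two standard formulas of the chronological calculus \cite{AG}. First, for $Y\in\fg$ we have $\phi_f(t,s)^*Y=\Lambda_f(t,s)Y$ wherever the flow is defined. Here $\Lambda_f(t,s)$ is the linear map of $\fg$ given by $\Lambda_f(s,s)=I$ and either of the equations
\begin{equation}\label{Lam}
\partial_t\Lambda_f=\Lambda_f\circ\ad_{f_t},\qquad \partial_s\Lambda_f=-\ad_{f_s}\circ\Lambda_f .
\end{equation}
Indeed, for fixed $x$, the maps $Y\mapsto(\phi_f^*Y)(x)$ and $Y\mapsto(\Lambda_fY)(x)$ solve the same linear equation in $t$. Second, if $t\mapsto\eta_t\in\fg$ is Lipschitz, the substitution $x=e^{\eta_t}(y)$, where defined, turns \eqref{sys} into the system with signal
\begin{equation}\label{gauge}
f^\eta_t=e^{\ad_{\eta_t}}f_t-\int_0^1e^{\tau\ad_{\eta_t}}\dot\eta_t\,d\tau\ \in\fg .
\end{equation}

The following lemma holds in any finite-dimensional algebra of smooth fields.

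\begin{lemma}\label{lem:net}
Let $M,T>0$, let $K$ be compact and let $K'$ be a compact neighborhood of $K$. The signals bounded by $M$ can be split into finitely many classes with the following property. For $f,f'$ in the same class there is a signal $Z$ whose flow $u_t=\phi_Z(t,0)$ is defined on $K$ and maps $K$ into $K'$ for $t\le T$, and
\begin{equation}\label{var}
\phi_f(t,0)(x)=\phi_{f'}(t,0)(u_t(x)),\qquad 0\le t\le T,
\end{equation}
for every $x\in K$ at which the right side is defined throughout $[0,T]$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. By the Arzel\`a--Ascoli theorem there are finitely many classes within which $\|\int_0^t(f-f')\|\le\epsilon$ on $[0,T]$. Put $Z_t=\Lambda_{f'}(t,0)(f_t-f'_t)$. The right side of \eqref{var} then solves $\dot x=f_t(x)$, which proves \eqref{var}.

The maps $\Lambda_{f'}(t,0)$ and their time derivatives are bounded in terms of $M$ and $T$. So $Z$ is bounded, and integration by parts gives $\int_0^tZ=\sum_iz_i(t)E_i$ with $z_i=O(\epsilon)$, where $(E_i)$ is a basis of $\fg$. As long as $u_t=u_t(x)$ stays in $K'$, a second integration by parts gives
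\[
u_t-x=\sum_iz_i(t)E_i(u_t)-\int_0^t\sum_iz_i(s)\,DE_i(u_s)Z_s(u_s)\,ds=O(\epsilon).
\]
The constants depend only on $M$, $T$ and $K'$. For small $\epsilon$, the point $u_t$ therefore cannot reach the boundary of $K'$.
\end{proof}

In Sections \ref{sec:lf} and \ref{sec:core} we work in the coordinates of Proposition \ref{prop:nf}, and regard the elements of $\fg$ as polynomial fields on all of $\R^n$.

\subsubsection{The subalgebra with polynomial flows}\label{sec:lf}

A polynomial field $Y$ is \emph{locally finite} if every polynomial lies in a finite-dimensional $Y$-invariant space. This holds if all terms of $Y$ have nonpositive weight. The flow of a locally finite field is complete and polynomial. The next lemma is known in substance (see \cite{CD}).

\begin{lemma}\label{lem:lf}
The locally finite elements of $\fh_\C=\fh\otimes\C$ form the complexification of a subalgebra $\fp$, with $\fg_0\subset\fp\subset\fh$. There is $N$ such that the flow maps of all $\fp$-valued signals, and their inverses, are polynomial maps of $\R^n$ of degree at most $N$.
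\end{lemma}

\begin{proof}
Let $\fp_\C$ be the span of the locally finite elements of $\fh_\C$. If $Y$ is such an element, $\exp(tY)$ is an automorphism of $\C[x]$. Conjugation by it preserves local finiteness and acts on $\fh_\C$ as $e^{t\ad_Y}$. Differentiating at $t=0$ gives $[Y,\fp_\C]\subset\fp_\C$. Thus $\fp_\C$ is a subalgebra with a basis $E_1,\dots,E_l$ of locally finite fields. The space
\[
V=\C[E_1]\cdots\C[E_l]\,\operatorname{span}\{x_1,\dots,x_n\}
\]
is finite-dimensional, and it is $\fp_\C$-invariant by the Poincar\'e--Birkhoff--Witt theorem. For each $j$, the span of the products of at most $j$ elements of $V$ is also finite-dimensional and invariant. Hence every element of $\fp_\C$ is locally finite. Since $\fp_\C$ is stable under complex conjugation, it is the complexification of $\fp=\fp_\C\cap\fh$.

Let $v$ be the vector of a basis of $V$. Along a solution of a $\fp$-valued signal, $v(x(t))$ obeys a linear equation whose coefficients depend only on the signal. So the solution exists in both directions of time, and $x(t)$ is a linear function of $v(x(s))$.
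\end{proof}

The next lemma shows that contraction at the origin forces contraction on $\fh/\fp$.

\begin{lemma}\label{lem:spec}
Let $\psi$ be a composition of flow maps of $\fg_0$-valued signals, with $\rho(D\psi(0))<1$. Then the map induced by $\psi^*$ on $\fh/\fp$ has spectral radius at most $\rho(D\psi(0))^{1/n}$.
\end{lemma}

\begin{proof}
Composition with $\psi$ is an automorphism of $\C[x]$ which preserves each weight space, and these spaces are finite-dimensional. We can therefore choose generalized eigenvectors $y_1,\dots,y_n$, each homogeneous of positive weight, whose differentials at the origin are independent. By induction on the weight they generate $\C[x]$, so the monomials $y^m$ form a basis. The eigenvalue $\mu_j$ of $y_j$ is an eigenvalue of $D\psi(0)$, and $y^m$ is a generalized eigenvector with eigenvalue $\mu^m$. Put
\[
\ell_j=-\log|\mu_j|\ \ge\ \ell_*:=-\log\rho(D\psi(0))>0 .
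\]

Let $Y\in\fh_\C$ be a generalized eigenvector of $\psi^*$ with eigenvalue $\gamma$, and suppose that $\tau:=-\log|\gamma|<\ell_*/n$. It suffices to prove that $Y$ is locally finite. The bilinear map $(Y,y)\mapsto Yy$ commutes with the action of $\psi$. So $Yy_i$ is a combination of monomials $y^m$ with $\mu^m=\gamma\mu_i$, and these satisfy
\begin{equation}\label{res}
m\cdot\ell=\ell_i+\tau .
\end{equation}
If $\tau\le0$, then $Y$ has nonpositive weight for the weights $\ell_j$ on the variables $y_j$, and we are done.

Suppose that $\tau>0$. Draw an arrow $i\to j$ when $y_j$ occurs in $Yy_i$. By \eqref{res}, $\ell_j-\ell_i=\tau$ if it occurs as a linear monomial, and $\ell_j-\ell_i\le\tau-\ell_*$ if it occurs in a nonlinear one. Around a simple cycle, these differences sum to zero. But the sum is positive if all arrows are of the first kind, and it is at most $n\tau-\ell_*<0$ otherwise. So there are no cycles. After reordering, each $Yy_i$ depends only on $y_1,\dots,y_{i-1}$. For rapidly increasing weights on the $y_i$, all terms of $Y$ then have negative weight, so $Y$ is locally finite.
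\end{proof}

\subsubsection{Convergence when the origin is an equilibrium}\label{sec:core}

\begin{lemma}\label{lem:core}
Let $\mathcal G$ be a bounded family of $\fh$-valued signals whose linearizations at the origin form a UES family. Suppose that $\phi_f(T,0)$ is defined on $\Omega$, with values in $\R^n$, for all $f\in\mathcal G$ and $T\ge0$. Then $\phi_f(T,0)\to0$ as $T\to\infty$, uniformly in $f\in\mathcal G$ and on compact subsets of $\Omega$.
\end{lemma}

\begin{proof}
Below, $C$ and $c$ denote positive constants that do not depend on $f$ or on time.

\noindent\underline{\sl Step 1: contraction on $\fh/\fp$.} By Proposition \ref{prop:nf}(ii) we can write $f_t\equiv f^0_t \pmod\fr$, where $f^0_t\in\fg_0$ depends linearly on $f_t$. Take a basis of $\C^n$ adapted to a composition series for the Jacobians $DY(0)$, $Y\in\fh$. In this basis $Df_t(0)$ and $Df^0_t(0)$ are block triangular. Their diagonal blocks coincide, because $\fr$ acts as zero on irreducible modules. A bounded block triangular linear family is UES if and only if its diagonal blocks are. So the linearizations of the signals $f^0$ form a UES family.

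Write $\psi=\phi_{f^0}$, and choose $T_0$ such that $|D\psi(s+T_0,s)(0)|\le1/2$ for all $f$ and $s$. Let $\mathcal M$ be the set of linear maps of $\fh/\fp$ induced by all the $\psi(s+T_0,s)^*$. It is bounded, by \eqref{Lam}. By Lemma \ref{lem:spec}, any product of $j$ elements of $\mathcal M$ has spectral radius at most $2^{-j/n}$. The theorem of Berger and Wang \cite{BW} states that, for a bounded set of matrices,
\[
\lim_{j\to\infty}\ \sup_{M_i\in\mathcal M}\|M_1\cdots M_j\|^{1/j}=\limsup_{j\to\infty}\ \sup_{M_i\in\mathcal M}\rho(M_1\cdots M_j)^{1/j}.
\]
The right side is less than one. Hence
\begin{equation}\label{contr}
\|\psi(t,s)^*\|_{\fh/\fp}\le Ce^{-c(t-s)},\qquad t\ge s\ge0 .
\end{equation}

\noindent\underline{\sl Step 2: factorization.} We perform a time-dependent normal form reduction, in the manner of \cite{GK}, inside $\fh$. Let $\fr_1=\fr$ and $\fr_{j+1}=[\fr,\fr_j]$. These are ideals of $\fh$, and $\fr_{l+1}=0$ for some $l\ge1$. Fix $f$ and $T$. We construct signals $f^{j}$ on $[0,T]$, bounded independently of $f$ and $T$, such that
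\[
f^{j}_t\in\fp+\fr_j,\qquad f^{j}_t\equiv f^0_t\pmod\fr .
\]
Start with $f^1=f$, and suppose that $f^j$ is given. The space $W_j=(\fp+\fr_j)/(\fp+\fr_{j+1})$ is a subquotient of the $\fg_0$-module $\fh/\fp$, so \eqref{contr} holds on it. Denoting classes in $W_j$ by a bar, put
\[
\bar\eta^j_s=-\int_s^T\psi(t,s)^*\bar f^j_t\,dt .
\]
By \eqref{Lam},
\begin{equation}\label{hom}
\frac{d}{ds}\bar\eta^j_s+\ad_{f^0_s}\bar\eta^j_s=\bar f^j_s,\qquad \bar\eta^j_T=0 .
\end{equation}
Lift $\bar\eta^j$ to $\eta^j\in\fr_j$ by a fixed linear section of the surjection $\fr_j\to W_j$. By \eqref{contr} and \eqref{hom}, $\eta^j$ and $\dot\eta^j$ are bounded independently of $f$ and $T$. Let $f^{j+1}$ be the transform \eqref{gauge} of $f^j$ by $\eta^j$, which is therefore bounded too. Since $\fr_j$ is an ideal and $[\fr,\fr_j]=\fr_{j+1}$,
\[
f^{j+1}_t\equiv f^j_t-[f^0_t,\eta^j_t]-\dot\eta^j_t\pmod{\fr_{j+1}} .
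\]
Hence $f^{j+1}_t\equiv f^0_t\pmod\fr$, and $f^{j+1}_t\in\fp+\fr_{j+1}$ by \eqref{hom}. This completes the induction.

The last signal $f^{l+1}$ has values in $\fp$. Let $p$ be its flow map from $0$ to $T$. All the fields involved vanish at the origin, so all the substitutions are valid near it. Since $\eta^j_T=0$, we obtain, in a neighborhood of the origin,
\begin{equation}\label{fact}
\phi_f(T,0)=p\circ\kappa,\qquad \kappa=e^{-\eta^l_0}\circ\cdots\circ e^{-\eta^1_0}.
\end{equation}

\noindent\underline{\sl Step 3: $p$ is small.} The derivative $J_i(t)=D^i\phi_f(t,0)(0)$ solves $\dot J_i=Df_t(0)J_i+Q_i$. Here $Q_1=0$, and for $i\ge2$ the term $Q_i$ is a sum of products of at least two of $J_1,\dots,J_{i-1}$, with bounded coefficients. By induction, $|J_i(T)|\le Ce^{-cT}$ for $i\le N$. The derivatives of $\kappa^{-1}$ at the origin up to order $N$ are bounded, because the $\eta^j_0$ are. Now $p=\phi_f(T,0)\circ\kappa^{-1}$ near the origin, and $p$ is a polynomial of degree at most $N$ by Lemma \ref{lem:lf}. So all coefficients of $p$ are at most $Ce^{-cT}$ in absolute value.

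\noindent\underline{\sl Step 4: $\kappa$ is bounded.} Flow maps of polynomial systems are analytic in the initial state, and $p^{-1}$ is polynomial. So \eqref{fact} shows that $\kappa$ extends to the analytic map $p^{-1}\circ\phi_f(T,0)$ on all of $\Omega$. We keep the name $\kappa$ for this extension.

Let $U$ be the image under $\Phi$ of an open ball centered at the origin, let $K=\overline U$, and let $K'\subset\Omega$ be a compact neighborhood of $K$. Near the origin, each $\kappa$ is the flow map at time $l$ of a piecewise constant $\fh$-valued signal, and these signals have a common bound. Split them into finitely many classes by Lemma \ref{lem:net}, applied to $\fh$. In each class that occurs, choose one representative $\kappa'$ arising from some pair $(f',T')$. It too is analytic on $\Omega$.

For any $\kappa$ in that class, \eqref{var} gives $\kappa=\kappa'\circ u_l$ near the origin, where $u_l$ is analytic on $U$ and $u_l(U)\subset K'$. Both sides are analytic on the connected set $U$, so they agree there. Thus $\kappa(U)$ lies in the union of the finitely many compact sets $\kappa'(K')$.

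The identity $\phi_f(T,0)=p\circ\kappa$ holds on $\Omega$. Together with Step 3, this gives $|\phi_f(T,0)|\le C_Ue^{-cT}$ on $U$. Every compact subset of $\Omega$ lies in such a set $U$.
\end{proof}

\subsubsection{Offsets and the global estimate}

Adding to $\F$ all forward time shifts of its members preserves the assumptions, so we take $t_0=0$. We denote by $x$ the original coordinates.

There is $L>0$ such that $|f_t(x)-f_t(0)-Df_t(0)x|\le L|x|^2$ on $\B_1$. Apply variation of constants and Gronwall's lemma for as long as $|x|\le\min\{1,\lambda/(2kL)\}$. This gives $r>0$ such that, for all small enough $d$,
\begin{equation}\label{loc}
|x(s)|\le r\quad\Rightarrow\quad|x(t)|\le k|x(s)|e^{-\lambda(t-s)/2}+\frac{2k}{\lambda}d,\qquad t\ge s\ge0 .
\end{equation}

We next remove the offset. Fields of nonnegative weight vanish at the origin, so $\fh$ has a complement $\fq\subset\bigoplus_{\nu<0}\fg_\nu$ in $\fg$. The elements of $\fq$ are locally finite, hence complete in the polynomial coordinates. Let $\pi$ be the projection onto $\fq$ along $\fh$. By \eqref{gauge}, the condition $f^\zeta_t\in\fh$ on a curve $\zeta_t\in\fq$ reads
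\[
\pi\int_0^1e^{\tau\ad_{\zeta_t}}\dot\zeta_t\,d\tau=\pi\,e^{\ad_{\zeta_t}}f_t .
\]
On a small fixed ball of $\fq$ this can be solved for $\dot\zeta_t$, and $\|\dot\zeta_t\|\le C(\|\zeta_t\|+d)$. Take the solution with $\zeta_0=0$.

While it stays in that ball, $y=0$ solves the transformed system. So $e^{\zeta_t}(0)$ is the image under $\Phi$ of the solution of \eqref{sys} issued from the origin, and it is $O(d)$ by \eqref{loc}. The map $\zeta\mapsto e^\zeta(0)$ on $\fq$ has an injective differential at zero. Hence $\|\zeta_t\|\le Cd$, if the ball was chosen small enough. For $d\le\varepsilon$ with $\varepsilon$ small, $\zeta$ therefore never leaves the ball, and
\[
\|\zeta_t\|+\|f^\zeta_t-f_t\|\le Cd,\qquad t\ge0 .
\]

Let $\mathcal G$ be the family of all the signals $f^\zeta$ so obtained. It is bounded and $\fh$-valued. For small $\varepsilon$ its linearization is UES, being a small perturbation of the family in Assumption \ref{A3}. Its flow maps $e^{-\zeta_t}\circ\Phi\circ\phi_f(t,0)\circ\Phi^{-1}$ are defined on $\Omega$, by Assumption \ref{A2}. So Lemma \ref{lem:core} applies, and $e^{-\zeta_t}(\Phi(x(t)))\to0$ uniformly in $f$ and in $x(0)\in\B_\Delta$, for every $\Delta$.

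Decrease $\varepsilon$, independently of $\Delta$, so that all the maps $e^{\zeta_t}$ send a fixed neighborhood of the origin into $\Phi(\B_r)$. Then for every $\Delta$ there is $T_\Delta$ such that $|x(0)|\le\Delta$ implies $|x(T_\Delta)|\le r$. Proposition \ref{prop:fc} bounds the solution on $[0,T_\Delta]$, and \eqref{loc} applies afterwards. So there is $C_\Delta$ such that
\[
|x(0)|\le\Delta\quad\Rightarrow\quad|x(t)|\le C_\Delta e^{-\lambda t/2}+\frac{2k}{\lambda}d,\qquad t\ge0 .
\]
Choose $\alpha\in\mathcal K_\infty$ with $\alpha(s)\ge ks$ for $s\le r$ and $\alpha(s)\ge C_{\lceil s\rceil}$ for $s\ge r$. Then \eqref{est} holds. \qed

\subsection{Proof of Theorem \ref{thm:casc}}

Let $b>0$. Consider all $\theta$, all $t_0$ and all solutions of \eqref{casc:b} with $|x_2(t)|\le b$ for $t\ge t_0$. The corresponding right-hand sides of \eqref{casc:a}, shifted by $t_0$, form a family that satisfies Assumptions \ref{A1} and \ref{A2}. For small $b$ it also satisfies Assumption \ref{A3}, since UES survives small bounded perturbations. Decreasing $b$ if necessary, Theorem \ref{thm:main} gives $\alpha\in\mathcal K_\infty$ and $a,c>0$, independent of $\theta$, such that
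\begin{equation}\label{iss}
\sup_{s\ge t_0}|x_2(s)|\le b\quad\Rightarrow\quad|x_1(t)|\le\alpha(|x_1(t_0)|)e^{-a(t-t_0)}+c\sup_{s\ge t_0}|x_2(s)| .
\end{equation}

Given $\Delta>\delta>0$, take $\delta_2>0$ with $2\delta_2\le b$ and $2(c+1)\delta_2\le\delta/2$. Take $\theta$ such that \eqref{casc:b} satisfies \eqref{uspas} for $(\delta_2,\Delta)$. For initial states in $\B_\Delta$, the component $x_2$ is uniformly bounded, and $|x_2(t)|\le2\delta_2$ for $t\ge t_0+T$, with a uniform $T$. Proposition \ref{prop:fc} bounds $x_1$ uniformly on $[t_0,t_0+T]$, and \eqref{iss} applies from $t_0+T$ on. So there are $R$ and $T'$ such that these solutions stay in $\B_R$, and lie in $\B_\delta$ for $t\ge t_0+T'$.

If $|x(t_0)|\le r$ with $r$ small, then $|x_2(t)|\le2\delta_2$ for all $t\ge t_0$, and \eqref{iss} keeps the solution in $\B_\delta$ from the start. Hence \eqref{uspas} holds for the cascade with $\beta(s,t)=(R/r)\,s\,e^{T'-t}$.

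If \eqref{casc:b} is UGAS, the same $\theta$ serves for all $\delta$ and $\Delta$. The three properties just proved are then uniform global boundedness, uniform global attractivity and uniform stability, which together amount to UGAS. \qed

\subsection{Proof of Propositions \ref{prop:fc} and \ref{prop:nf}}\label{sec:props}

For Proposition \ref{prop:fc}, apply Lemma \ref{lem:net} with $K=\B_\Delta$ and $K'=\B_{\Delta+1}$ to the time shifts of the signals in $\F$. In each class that occurs, choose one such shift $f'$. It is forward complete. By \eqref{var}, all the solutions in question lie in the union of the finitely many compact sets $\{\phi_{f'}(t,0)(y):t\in[0,T],\ y\in K'\}$. \qed

For Proposition \ref{prop:nf}, we first show that any GAS Hurwitz field $X\in\fg$ yields coordinates satisfying (i) and (iii). We then make a better choice of $X$ to obtain (ii).

\noindent\underline{\sl The coordinates.} Let $\omega_1,\dots,\omega_n$ be the eigenvalues of $DX(0)$. By the smooth Poincar\'e--Dulac theorem \cite{Ste,Che}, a smooth local diffeomorphism $\Phi_0$ fixing the origin conjugates $X$ to a polynomial field $\hat X$ that commutes with the semisimple part of its own linear part. In suitable linear coordinates, $\hat X$ therefore has weight zero for the weights $w_j=-\operatorname{Re}\omega_j$, and so it is complete. Put
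\[
\Phi(x)=e^{-t\hat X}\circ\Phi_0\circ e^{tX}(x)
\]
for $t$ large, where the value no longer depends on $t$. Since $X$ is GAS, this defines an injective local diffeomorphism on $\R^n$ that conjugates $X$ to $\hat X$. We pass to these coordinates on $\Omega=\Phi(\R^n)$ and write $X$ for $\hat X$.

\noindent\underline{\sl Polynomiality.} Let $(E_i)$ be a basis of $\fg$, with $[X,E_i]=\sum_jb_{ij}E_j$ and $B=(b_{ij})$. Let $R_i$ be $E_i$ minus the terms of its Taylor series of weight at most $\nu_0$. Since $\ad_X$ preserves weights, $[X,R_i]=\sum_jb_{ij}R_j$. Hence, for $x\in\Omega$ and $t\ge0$,
\[
R_i(x)=\sum_j(e^{-tB})_{ij}\,\big[De^{tX}(x)\big]^{-1}R_j(e^{tX}(x)).
\]
The first two factors grow at most exponentially and $e^{tX}(x)$ decays exponentially, at rates independent of $x$ and $\nu_0$. The order of vanishing of the $R_j$ at the origin tends to infinity with $\nu_0$. For large $\nu_0$ the right side thus tends to zero as $t\to\infty$. So $R_i=0$, and $E_i$ is polynomial.

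\noindent\underline{\sl The grading.} The nonlinear terms of $X$ raise the ordinary degree. So the eigenvalues of $\ad_X$ on the fields of weight $\nu$ are those given by the linear part of $X$. They have the form $m\cdot\omega-\omega_j$, with real part $-\nu$. It follows that every $\ad_X$-invariant subspace of $\fg$ is the sum of its homogeneous parts, and that $\ad_X$ is invertible on each part of nonzero weight. This proves (i). If $\fg$ is nilpotent, so is $\ad_X$, which proves (iii).

\noindent\underline{\sl A field in the radical.} Since $\fh/\fa$ is semisimple, we can write $X=X''+S$ with $X''\in\fa$ and $S\in[\fh,\fh]$. Let $X'$ be the component of weight zero of $X''$. The ideal $\fa$ is $\ad_X$-invariant, so $X'\in\fa$ and $X''-X'\in[X,\fa]$. Thus $X-X'\in[\fh,\fh]$.

Consider an irreducible composition factor of $\C^n$ under the Jacobians of $\fh$. On it $[\fh,\fa]$ acts as zero, so $DX'(0)$ acts as a scalar, by Schur's lemma. Commutators have trace zero, so this scalar is the mean of the eigenvalues of $DX(0)$ on the factor. Hence $X'$ is Hurwitz. Being of the form \eqref{tri}, it is GAS on $\R^n$.

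Now repeat the construction for the polynomial algebra on $\R^n$, with $X'$ in place of $X$, and compose the two changes of coordinates. Properties (i) and (iii) hold for the new grading. For $\nu\ne0$, the part of $\fh$ of weight $\nu$ lies in $[X',\fh]\subset\fr$. This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm:sw}}

A GAS field is forward complete, and hence so is every switched signal. Case (a) is therefore contained in Theorem \ref{thm:main}.

In case (b), the matrices $DY_i(0)$ generate a Lie algebra isomorphic to a quotient of $\fg$, so its Levi factor is compact or zero. By \cite{AL} (see \cite{LHM} for the solvable case), a finite set of Hurwitz matrices that generates such an algebra gives a UES switched system. So case (a) applies.

In case (c), $\fg$ is finite-dimensional, being nilpotent and finitely generated. By Proposition \ref{prop:nf}(iii), every $Y_j$ takes the form \eqref{tri}. The subspace $z_1=\dots=z_{i-1}=0$ is invariant, and on it $\dot z_i=A_iz_i$. Since $Y_j$ is asymptotically stable, each $A_i$ is Hurwitz. So all the $Y_j$ are Hurwitz, and case (b) applies.

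In case (d) we shorten the switching sequence by Carath\'eodory's argument. Let $\phi=e^{t_LY_{i_L}}\circ\cdots\circ e^{t_1Y_{i_1}}$ with all $t_a>0$. Let $\tau_{aj}$ be the total time spent in mode $j$ before the $a$-th factor. Brackets of three elements vanish, so \eqref{Lam} gives
\[
(D\phi)^{-1}\frac{\partial\phi}{\partial t_a}=Y_{i_a}+\sum_{j\ne i_a}\tau_{aj}[Y_j,Y_{i_a}] .
\]
Suppose that a mode $i$ occurs more than $m$ times. Then there is a nonzero vector $(c_a)$, supported on its occurrences, that solves the $m$ equations $\sum_ac_a=0$ and $\sum_ac_a\tau_{aj}=0$, $j\ne i$. Replace $t_a$ by $t_a+sc_a$. The $\tau_{aj}$ with $j\ne i$ do not change, so neither $\phi$ nor the total time changes. Increase $s$ until one duration vanishes, and delete that factor. By repetition we reach at most $m^2$ factors.

If the total time is $t$, one of these factors lasts at least $t/m^2$. Let $\beta\in\mathcal{KL}$ be a common estimate for the $Y_i$, and let $\gamma$ be the $m^2$-fold iterate of $\beta(\cdot,0)$. Then $|\phi(x)|\le\gamma(\beta(\gamma(|x|),t/m^2))$, which proves UGAS. \qed

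\subsection{Proof of Theorem \ref{thm:cex}}

\subsubsection{The nilpotent examples}

For a matrix $A$ and a quadratic form $q$, consider the cascade
\begin{equation}\label{lift}
\dot\xi=A\xi,\qquad \dot h=q(\xi)
\end{equation}
on the invariant open set of those $(\xi,h)\in\R^n\times\R$ for which $\xi\ne0$ or $h<0$. Let $\varrho$ be the unique positive root of $\varrho^4|\xi|^4-\varrho^2h=1$, and put $x=\varrho\xi$. The map $(\xi,h)\mapsto x$ is smooth. It is onto $\R^n$, since it sends $(x,|x|^4-1)$ to $x$. Differentiating the relation $\varrho^2h=|x|^4-1$ shows that it takes \eqref{lift} to
\begin{equation}\label{FA}
\dot x=Ax+\frac{q(x)-4|x|^2x^\top Ax}{2(1+|x|^4)}\,x .
\end{equation}
This field is real-analytic and complete. For $\xi\ne0$,
\begin{equation}\label{height}
|x|^2-|x|^{-2}=h/|\xi|^2 .
\end{equation}

\begin{lemma}\label{lem:gas}
If $A$ is nilpotent and $q$ is negative definite on $\ker A$, then \eqref{FA} is GAS.
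\end{lemma}

\begin{proof}
There are $a,b>0$ with $q(\xi)\le-a|\xi|^2+b|A\xi|^2$. The solution $\xi(\cdot)$ is a polynomial of degree less than $n$. Put $\mu(t)=\max_{[0,t]}|\xi|$. Rescaling $[0,t]$ to $[0,1]$ and using the equivalence of norms on such polynomials, we get
\[
\int_0^t|\xi|^2\ge c\,t\,\mu(t)^2,\qquad\int_0^t|\dot\xi|^2\le\frac Ct\,\mu(t)^2 .
\]
Hence $h(t)\le h(0)-c't\mu(t)^2$ for $t\ge t_*$, where $c',t_*>0$ do not depend on the solution.

Let $0<|x(0)|\le\Delta$. By \eqref{height}, $h(0)\le\Delta^2\mu(t)^2$. For $t\ge\max\{t_*,\Delta^2/c'\}$ it follows that $h(t)/|\xi(t)|^2\le\Delta^2-c't$. By \eqref{height} again, $x(t)\to0$ uniformly on $\B_\Delta$. Stability follows from this uniform convergence and from continuous dependence on bounded time intervals.
\end{proof}

Take $q(\xi)=\xi_1^2-\xi_2^2-\dots-\xi_n^2$. For $u\in[-1,1]$ let
\[
A_u\xi=(0,\ u\xi_1)\quad\text{if }n=2,\qquad A_u\xi=\big(0,\ u\xi_1,\ \xi_2,\ u\xi_3+\tfrac13\xi_1\big)\quad\text{if }n=4 .
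\]
In both cases $A_u$ is nilpotent and $\ker A_u\subset\{\xi_1=0\}$ for $u=\pm1$. If $n=4$, this holds for every $u$. Let $Y_\pm$ be the fields \eqref{FA} with $A=A_{\pm1}$. Their convex combinations are the fields with $A=A_u$. So Lemma \ref{lem:gas} gives all the GAS claims in (a) and (b).

The algebra $\fg$ is a homomorphic image of the algebra generated by the two fields \eqref{lift}. Give $\xi_j$ the weight $j$ and $h$ the weight $2n+1$. All terms of those fields have weight at most $-1$, and no nonzero field has weight below $-2n-1$. So $\fg$ is nilpotent. For $n=2$ the lifted algebra is spanned by $\xi_1\partial_{\xi_2}$, $q\,\partial_h$, $\xi_1\xi_2\partial_h$ and $\xi_1^2\partial_h$, and the step is three.

Finally, let $u$ have period $4$, with $u=1$ on $[0,2)$ and $u=-1$ on $[2,4)$. For $n=4$, a solution on $[0,2]$ is
\[
\xi(t)=\Big(1,\ t-1,\ \tfrac12t(t-2),\ \tfrac16t(t-1)(t-2)\Big).
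\]
It continues periodically by $\xi(t+2)=(\xi_1,-\xi_2,-\xi_3,\xi_4)(t)$. For $n=2$, keep the first two components. The mean of $\xi_2^2$ is $1/3$, while $|\xi_3|\le1/2$ and $|\xi_4|\le1/6$. So the mean of $q(\xi)$ is at least $1-\frac13-\frac14-\frac1{36}>0$, and $h(t)\to+\infty$. By \eqref{height}, $|x(t)|\to\infty$. Letting $h(0)\to-\infty$ makes $x(0)$ arbitrarily small. This proves (a) and (b).

\subsubsection{The solvable example}

Let $\vartheta$ be the polar angle. Choose smooth $2\pi$-periodic functions $c$ and $b$ such that $c(\vartheta)=\vartheta$ on $[-2,2]$, $b=1$ on $[-\pi/2,\pi/2]$, and $b=0$ on $[2,2\pi-2]$. Choose a smooth $\chi\ge0$, supported in $[-1,1]$, with integral $\pi$. On the punctured plane use the coordinates $(s,\vartheta)$, where $s=\log|x|-c(\vartheta)$. In these coordinates the field $-x$ is $-\partial_s$. Define
\[
Y_1=-\partial_s+\chi(s)b(\vartheta)\partial_\vartheta,\qquad Y_2(x)=-Y_1(-x).
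\]
The field $Y_1$ equals $-x$ outside the compact set $S=\{|\vartheta|\le2,\ |\log|x|-\vartheta|\le1\}$, so it is smooth on $\R^2$ and Hurwitz. Along it $\dot s=-1$, so it is complete and globally exponentially stable. The same holds for $Y_2$, which equals $-x$ outside $-S$.

The sets $S$ and $-S$ are disjoint, because two angles that differ by $\pi$ cannot both be within $1$ of $\log|x|$. Outside $-S$, all iterated brackets of $Y_1$ and $Y_2$ have the form $\tilde\chi(s)b(\vartheta)\partial_\vartheta$, and any two such fields commute. By symmetry, the iterated brackets also commute outside $S$. These two open sets cover the plane, so $[\fg,\fg]$ is abelian.

In time $\pi$, the flow of $Y_1$ takes $(s,\vartheta)=(\pi/2,-\pi/2)$ to $(-\pi/2,\pi/2)$. That is, it takes $x=(0,-1)$ to $x=(0,1)$. By symmetry, the flow of $Y_2$ brings this point back in the same time. This gives a periodic solution and proves (c). \qed

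\section{Conclusion}\label{sec:concl}

In a finite-dimensional Lie algebra that contains a GAS Hurwitz field, uniform exponential stability of the linearization and the absence of finite escape imply UGAS, robustly to small offsets. For cascades with a driven subsystem of this kind, boundedness of solutions becomes a conclusion. For switching among smooth GAS fields with Hurwitz Jacobians and a finite-dimensional algebra, the linear Lie-algebraic criteria remain valid globally, and neither of these two conditions can be omitted.

Finite dimension is a strong restriction, and we make no claim about systems that lack it, such as general robot manipulators. The solvable counterexample relies on cutoff functions. We do not know whether one exists among real-analytic Hurwitz fields.

\end{document}
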